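# A short proof of the max-plus Martin representation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Gaubert and Walsh proved that every integrable max-plus harmonic function is a max-plus linear combination of points of the minimal Martin space. We prove their theorem in full generality, from the original definitions, by means of two lemmas of a few lines each. The proof uses no compactness, no subnets and no spectral theory, and it treats recurrent states and boundary points alike.

## 1. The theorem

Let $\mathbb R_{\max}=\mathbb R\cup\{-\infty\}$, with the order topology and the convention $\sup\emptyset=-\infty$. Let $S$ be any nonempty set and let $A:S\times S\to\mathbb R_{\max}$. For $u:S\to\mathbb R_{\max}$ put
$$Au(x)=\sup_{y\in S}\,\bigl(A(x,y)+u(y)\bigr).$$
The function $u$ is *harmonic* if $Au=u$.

The *reward* of a path $x_0,\dots,x_n$ is $\sum_{k<n}A(x_k,x_{k+1})$. Let $A^*(x,y)$ be the supremum of the rewards of paths from $x$ to $y$ of length $n\ge0$. Let $A^+(x,y)$ be the same supremum over lengths $n\ge1$.

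As in [1], the only assumption is that we are given $\pi:S\to\mathbb R$ such that
$$\pi(x)+A(x,y)\le\pi(y)\qquad\text{for all }x,y\in S.$$
Let $\mathcal H$ be the set of harmonic $u$ that are *$\pi$-integrable*, meaning that $\sup(\pi+u)<\infty$.

The *Martin space* $\mathcal M$ is the closure in $\mathbb R_{\max}^S$, for pointwise convergence, of the set of columns
$$K_y=A^*(\cdot,y)-\pi(y),\qquad y\in S.$$
For $w\in\mathcal M$ we abbreviate "$K_y\to w$" to "$y\to w$". Thus
$$\limsup_{y\to w}f(y)=\inf_{W}\ \sup_{y:\,K_y\in W}f(y),$$
where $W$ runs over the neighbourhoods of $w$, and $\liminf$ is defined dually. Put
$$\mu_u(w)=\limsup_{y\to w}\,\bigl(\pi(y)+u(y)\bigr).$$
The *minimal Martin space* is
$$\mathcal M^m=\Bigl\{w\in\mathcal M:\ \limsup_{y\to w}\,\liminf_{z\to w}\,\bigl(\pi(y)+A^+(y,z)-\pi(z)\bigr)=0\Bigr\}.$$
The double limit is the quantity called $H^\flat(w,w)$ in [1].

**Theorem** (Akian–Gaubert–Walsh [1, Theorem 8.1]).

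**(a)** *If $u\in\mathcal H$, then $\mu_u$ is upper semicontinuous and*
$$u=\sup_{w\in\mathcal M^m}\bigl(\mu_u(w)+w\bigr).$$

**(b)** *If $u\in\mathcal H$ and $u=\sup_{w\in\mathcal M^m}(\nu(w)+w)$ for some $\nu:\mathcal M^m\to\mathbb R_{\max}$, then $\nu\le\mu_u\le\sup(\pi+u)<\infty$ on $\mathcal M^m$.*

**(c)** *If $\nu:\mathcal M^m\to\mathbb R_{\max}$ is bounded above, then $\sup_{w\in\mathcal M^m}(\nu(w)+w)$ belongs to $\mathcal H$.*

## 2. Previous proofs and what is new

**Previous proofs.** The only proof I know of in this generality is the original one. It follows a nearly optimal path for $u$ and shows that the path converges to a point of $\mathcal M^m$. It draws on twelve earlier numbered results of [1]: 2.1, 3.2, 3.6, 4.1–4.4, the proof of 6.1, 7.1–7.3 and 7.7. One of these is imported from the spectral theory in [3].

The same authors gave a condensed proof of a continuous-time version in [2]. There $A^*$ is assumed finite, and harmonicity is made part of the definition of $\mathcal M^m$. That proof still uses Tychonoff's theorem and a comparison of two subnets. Walsh [10] refined the theorem for countable $S$, using the results of [1] as input. Related representations, based on exactly optimal paths, are known for Lagrangians on manifolds (Contreras [5]), for the directed landscape (Rassoul-Agha and Sweeney [8]) and for locally finite networks (Wang [12]). They do not cover arbitrary kernels.

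**What is new.** The contribution is the proof in Section 3. It keeps the nearly optimal path of [1] and replaces the supporting theory by two observations.

1. The double limit defining $\mathcal M^m$ can be applied directly to a single triangle inequality. This gives both half of the representation and the harmonicity of minimal points (Lemma 1).
2. Adding to each column along the path the reward still to be collected produces an increasing sequence. This gives both convergence and minimality of the limit (Lemma 2).

| Step | In [1] | Here |
|---|---|---|
| $\mu_u(w)+w\le u$ | Results 2.1 and 3.6 | Lemma 1 |
| Minimal points are harmonic | Spectral theory for recurrent columns, and a separate three-$\varepsilon$ estimate for boundary points (3.2, 4.1, 4.2, 4.4) | Lemma 1 with $u=w$ |
| The path converges | Two notions of almost-geodesic, Tychonoff's theorem, and equality of the limits of two subnets (3.6, 7.1–7.3) | Inequality (3) |
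| Its limit is minimal | Cases according to whether the limit is a column, and whether a state is visited infinitely often (4.1, 4.2, 7.3) | Inequality (4) |

Section 4 is not needed for the theorem. It gives a short proof of the extremality theorem of [1], and proves the continuous-time theorem of [2] under fewer hypotheses. It also shows that the choice of an infinite path cannot be avoided: the theorem is equivalent to the axiom of dependent choice.

**Borrowed ideas.** The nearly optimal path, the change of variables by $\pi$ and the argument for (b) come from [1, 2]. Monotone convergence along geodesic rays goes back to Busemann [4]. For almost-geodesics in metric and quasi-metric spaces, see Rieffel [9] and the approximate monotonicity used by Walsh [11, §2] and by Lemmens, Roelands and Wortel [7, Lemma 4.1]. Using tail sums to obtain exact monotonicity is familiar from the theory of formal balls [6].

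## 3. The proof

### Normalisation

Replace $A(x,y)$ by $\pi(x)+A(x,y)-\pi(y)$, each function $v$ on $S$ by $\pi+v$, and $\pi$ by $0$. By telescoping, $A^*$ and $A^+$ change in the same way as $A$. The homeomorphism $v\mapsto\pi+v$ therefore carries $K_y$, $\mathcal M$, $\mathcal M^m$ and $\mathcal H$ to their new counterparts, and it preserves the values $\mu_u(w)$.

So we may assume that $\pi=0$. Then $A\le0$, $K_y=A^*(\cdot,y)$ and $K_y(y)=0$, and "$\pi$-integrable" means "bounded above".

By definition of the topology, $A^*(x,y)\to w(x)$ as $y\to w$. We shall use the standard rule $\liminf f+\limsup g\le\limsup(f+g)$. All functions involved are bounded above, so $\infty-\infty$ never occurs.

For $w\in\mathcal M$ put $w^\flat(x)=\liminf_{z\to w}A^+(x,z)$. Letting $z\to w$ in
$$A(x,y)+A^*(y,z)\le A^+(x,z)\le A^*(x,z)\le0$$
and taking the supremum over $y$ gives
$$Aw\le w^\flat\le w\le0.\tag{1}$$
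By definition, $w\in\mathcal M^m$ if and only if $\limsup_{y\to w}w^\flat(y)=0$. Hence, by (1),
$$\mu_w(w)=0\qquad\text{for }w\in\mathcal M^m.\tag{2}$$

### Two lemmas

**Lemma 1.** *Let $w\in\mathcal M^m$, and let $u$ be bounded above with $Au\le u$. Then $\mu_u(w)+w\le Au$.*

*Proof.* Iterating $Au\le u$ gives $A^nu\le Au$ for all $n\ge1$. So, for all $x,y,z$,
$$A^*(x,y)+A^+(y,z)+u(z)\le A^+(x,z)+u(z)\le Au(x).$$
Taking the upper limit as $z\to w$ gives
$$A^*(x,y)+w^\flat(y)+\mu_u(w)\le Au(x).$$
Taking the upper limit as $y\to w$ now gives $w(x)+0+\mu_u(w)\le Au(x)$. ∎

**Lemma 2.** *If $\sum_{k\ge0}A(x_k,x_{k+1})>-\infty$, then $K_{x_n}$ converges to a point of $\mathcal M^m$.*

*Proof.* The tails $r_n=\sum_{k\ge n}A(x_k,x_{k+1})$ are finite and nonpositive, and they tend to $0$. Since $A^*(x,x_n)+A(x_n,x_{n+1})\le A^*(x,x_{n+1})$ for all $x$, we have
$$K_{x_n}+r_n\le K_{x_{n+1}}+r_{n+1}\le0.\tag{3}$$
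So $K_{x_n}+r_n$ increases pointwise to some $w\le0$. As $r_n\to0$, also $K_{x_n}\to w$, and thus $w\in\mathcal M$. Evaluating $w\ge K_{x_n}+r_n$ at $x_n$ gives $w(x_n)\ge r_n$ for every $n$. Therefore, by (1),
$$0\ge w^\flat(x_n)\ge A(x_n,x_{n+1})+w(x_{n+1})\ge r_n.\tag{4}$$
Since $K_{x_n}\to w$ and $r_n\to0$, this shows that $\limsup_{y\to w}w^\flat(y)=0$. ∎

### Proof of the theorem

**(a)** Lemma 1 gives $\mu_u(w)+w\le u$ for every $w\in\mathcal M^m$.

For the reverse inequality, take $x\in S$ and a real number $c<u(x)$. Choose $x_0=x,x_1,x_2,\dots$ successively so that
$$c<s_n+u(x_n),\qquad\text{where } s_n=\sum_{k<n}A(x_k,x_{k+1}).\tag{5}$$
This holds for $n=0$. The next point can always be chosen because harmonicity gives $s_n+u(x_n)=\sup_y\bigl(s_n+A(x_n,y)+u(y)\bigr)$.

By (5), $s_n>c-\sup u$ for all $n$. So Lemma 2 gives $K_{x_n}\to w$ for some $w\in\mathcal M^m$. Since $s_n\le K_{x_n}(x)$, letting $n\to\infty$ in (5) yields
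$$c\le w(x)+\mu_u(w).$$
As $c<u(x)$ was arbitrary, the representation follows.

Upper semicontinuity is immediate from the definition: an open neighbourhood witnessing $\mu_u(w)<a$ witnesses the same inequality at each of its points.

**(b)** For $w\in\mathcal M^m$, take the upper limit as $y\to w$ in $\nu(w)+w(y)\le u(y)$. By (2), this gives $\nu(w)\le\mu_u(w)\le\sup u$.

**(c)** Let $w\in\mathcal M^m$. By (1), $Aw\le w\le0$. So Lemma 1 applies with $u=w$, and by (2) it gives $w\le Aw$. Thus $w$ is harmonic. The operator $A$ commutes with suprema and with the addition of constants, so $\sup_w(\nu(w)+w)$ is harmonic too. It is bounded above by $\sup\nu$. ∎

## 4. Complements

### 4.1 Extremal functions

Call $u\in\mathcal H$ *extremal* if $u=\max(v,v')$ with $v,v'\in\mathcal H$ forces $u=v$ or $u=v'$. In [1], each direction of the next result rests on a compactness argument. Neither needs one.

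**Corollary 3** ([1, Theorem 8.3]). *The set $\mathcal M^m$ consists exactly of the extremal $u\in\mathcal H$ with $\sup(\pi+u)=0$.*

*Proof.* Normalise so that $\pi=0$. Let $w\in\mathcal M^m$. Then $w\in\mathcal H$ by (c), and $\sup w=0$ by (1) and (2). If $w=\max(v,v')$ with $v,v'\in\mathcal H$, then
$$0=\mu_w(w)=\max\bigl(\mu_v(w),\mu_{v'}(w)\bigr).$$
Say $\mu_v(w)=0$. Lemma 1 gives $w\le v$, so $w=v$.

Conversely, let $u$ be extremal with $\sup u=0$. Fix $\varepsilon>0$ and a finite set $F\subset\{u>-\infty\}$ containing a point $x_*$ with $u(x_*)>-\varepsilon$. For $x\in F$, let $u_x$ be the supremum of those terms $\mu_u(w)+w$ in (a) whose value at $x$ is at most $u(x)-\varepsilon$. Then $u_x\in\mathcal H$ by (c), and $u_x\ne u$. By extremality, $\max_{x\in F}u_x\ne u$.

So some term in (a) occurs in none of the $u_x$. This term satisfies $\mu_u(w)+w>u-\varepsilon$ on $F$. As $F$ is finite, the definition of $\mu_u(w)$ provides $y\in S$ with
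$$u(y)+K_y>u-\varepsilon\quad\text{on }F.$$
Evaluating at $x_*$ gives $u(y)>-2\varepsilon$. Since $u(y)\le0$ and $u(y)+K_y\le u$, we obtain
$$K_y>u-\varepsilon\ \text{ on }F,\qquad K_y\le u+2\varepsilon\ \text{ on }S.$$
Here $\varepsilon$ can be arbitrarily small and $F$ arbitrarily large. So every neighbourhood of $u$ contains columns $K_y$ with $u(y)$ arbitrarily close to $0$. Hence $u\in\mathcal M$ and $\limsup_{y\to u}u(y)=0$. Finally, $Au=u$ and (1) give $u^\flat=u$, so $u\in\mathcal M^m$. ∎

### 4.2 Continuous time

Let $(A^t)_{t\ge0}$ be kernels on $S$, with $A^0$ the max-plus identity, and let $\pi:S\to\mathbb R$. Assume that
$$A^{s+t}(x,z)=\sup_y\bigl(A^s(x,y)+A^t(y,z)\bigr),\qquad \pi(x)+A^t(x,y)\le\pi(y).$$
Put $A^*=\sup_{t\ge0}A^t$, and call $u$ harmonic if $A^tu=u$ for all $t$. Define $K_y$, $\mathcal M$, $\mu_u$ and $\mathcal H$ as before. Following [2], let $\mathcal M^m$ be the set of harmonic $w\in\mathcal M$ with $\mu_w(w)=0$.

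**Proposition 4.** *Statements (a), (b) and (c) hold in this setting.*

In [2] this is proved for $\pi=A^*(b,\cdot)$, where $b$ is a basepoint, under two further assumptions. The first is that $A^*$ is finite everywhere. The second is that each $A^t(x,y)$ is a supremum of rewards of paths defined on all of $[0,t]$.

*Proof.* Normalise so that $\pi=0$. Parts (b) and (c) follow as before, since (2) and the harmonicity of minimal points now hold by definition. In (a), letting $y\to w$ in $A^*(x,y)+u(y)\le u(x)$ gives $\mu_u(w)+w\le u$.

Choose a sequence as in (5), with $A^1$ in place of $A$. As in Lemma 2, the functions $f_n=K_{x_n}+r_n$ increase to $w=\lim K_{x_n}$, and $w(x_n)\ge r_n$. Hence $\mu_w(w)=0$, and $c\le w(x)+\mu_u(w)$ as before.

It remains to see that $w$ is harmonic. The relations $A^tA^*\le A^*$ and $A^*A^1=A^1A^*$ give $A^tf_n\le f_n\le A^1f_{n+1}$. Taking suprema over $n$ yields $A^tw\le w\le A^1w$ for all $t$. So $t\mapsto A^tw$ is nonincreasing and equals $w$ at every integer. It is therefore constant. ∎

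### 4.3 The path cannot be avoided

The axiom of *dependent choice* (DC) concerns a relation $R$ on a nonempty set $X$ such that every $x$ has some $y$ with $xRy$. It asserts that there is an infinite chain $x_0Rx_1Rx_2\cdots$. Equivalently, there is one with any prescribed starting point.

**Proposition 5.** *Over Zermelo–Fraenkel set theory without choice, the theorem is equivalent to DC.*

*Proof.* The only use of choice in Section 3 is the construction (5), which is an instance of DC.

Conversely, assume the theorem and let $X$ and $R$ be as above. Let $S$ be the set of finite $R$-chains, including the empty chain. Put $A(p,q)=0$ if $q$ extends $p$ by one term, and $A(p,q)=-\infty$ otherwise. Take $\pi=0$. The constant function $0$ is harmonic, so by (a) there exists $w\in\mathcal M^m$. By (c), $w$ is harmonic.

Each column $K_q$ equals $0$ on the initial segments of $q$ and $-\infty$ elsewhere. Since $w$ lies in the closure of the columns, the set $P=\{w>-\infty\}$ contains the empty chain, and any two members of $P$ are initial segments of a common chain. Since $Aw=w$, every member of $P$ has a proper extension in $P$. The union of $P$ is therefore an infinite $R$-chain. ∎

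## References

1. M. Akian, S. Gaubert and C. Walsh, *The max-plus Martin boundary*, Doc. Math. 14 (2009), 195–240. Result numbers refer to arXiv:math/0412408, in the version dated June 7, 2005.
2. M. Akian, S. Gaubert and C. Walsh, *How to find horizon-independent optimal strategies leading off to infinity: a max-plus approach*, Proc. 45th IEEE Conference on Decision and Control, 2006; arXiv:math/0609243.
3. M. Akian, S. Gaubert and C. Walsh, *Discrete max-plus spectral theory*, in Idempotent Mathematics and Mathematical Physics, Contemp. Math. 377 (2005), 53–77.
4. H. Busemann, *The Geometry of Geodesics*, Academic Press, 1955.
5. G. Contreras, *Action potential and weak KAM solutions*, Calc. Var. Partial Differential Equations 13 (2001), 427–458.
6. A. Edalat and R. Heckmann, *A computational model for metric spaces*, Theoret. Comput. Sci. 193 (1998), 53–73.
7. B. Lemmens, M. Roelands and M. Wortel, *Infinite dimensional symmetric cones and gauge-reversing maps*, arXiv:2504.12487.
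8. F. Rassoul-Agha and M. Sweeney, *The Martin boundary of the Directed Landscape*, arXiv:2605.21366.
9. M. A. Rieffel, *Group C\*-algebras as compact quantum metric spaces*, Doc. Math. 7 (2002), 605–651.
10. C. Walsh, *Minimum representing measures in idempotent analysis*, arXiv:math/0503716.
11. C. Walsh, *Hilbert and Thompson geometries isometric to infinite-dimensional Banach spaces*, arXiv:1610.07508.
12. Z. Wang, *Stationary Hamilton–Jacobi equations on infinite locally finite networks*, arXiv:2612.04100.
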